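\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assum}{Assumption}
\newtheorem*{gcc}{Assumption GCC}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the global propagation of analyticity for semilinear waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A20, 35B60, 93B07, 35L71}
\keywords{propagation of analyticity, observability, method of majorants, unique continuation}

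\begin{abstract}
Laurent and Loyola proved that a solution of a semilinear wave equation with analytic nonlinearity is analytic in time everywhere if it is so on a region satisfying the geometric control condition. We give a short proof. The linear observability inequality bounds each time derivative of the solution by the previous ones, on a fixed cylinder, and Cauchy's method of majorants concludes. No frequency decomposition or fixed point is needed, and the argument covers bounded solutions of finite energy in every dimension.

We also recover their unique continuation theorem, and we prove their abstract theorem under fewer assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article concerns solutions of a nonlinear evolution equation on $(0,T)\times\M$ that are only observed on a smaller cylinder $(0,T)\times\omega$. For semilinear waves, Laurent and Loyola \cite{LL26} gave a positive answer to the following two questions under the geometric control condition.
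\begin{enumerate}
\item \textbf{Propagation of analyticity}: does analyticity in time extend from $\omega$ to $\M$?
\item \textbf{Unique continuation}: must a solution that is stationary on $\omega$ be stationary on $\M$?
\end{enumerate}
Our purpose is to show that their answer to the first question, on which the second rests, follows from an elementary induction on time derivatives. We start with the wave equation and then turn to the abstract setting.

\subsection{Main results on the semilinear wave equation}
Let $(\M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d\geq1$, with or without boundary, and set $\Box=\partial_t^2-\Delta_g$. Given a real analytic function $f:\R\to\R$, we study
\begin{align}\label{eq:nlw}
\left\{\begin{array}{rl}
\Box u+f(u)=0 &\text{ in }(0,T)\times\mathrm{Int}(\M),\\
u=0 &\text{ on }(0,T)\times\partial\M.
\end{array}\right.
\end{align}
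A function has \emph{finite energy} on an interval $I$ if it lies in $C^0(I,H^1_0(\M))\cap C^1(I,L^2(\M))$, where $H^1_0=H^1$ if $\partial\M=\emptyset$. Equations are understood in the sense of distributions.

The observation region $\omega$ is an open subset of $\M$, which may meet $\partial\M$. We write $C_c^\infty(\omega)$ for the smooth functions on $\M$ supported in $\omega$. As in \cite{LL26}, we suppose throughout that geodesics have no contact of infinite order with $\partial\M$, so that the generalized geodesic flow of \cite{MS78} is well defined. The geometric control condition for the pair $(\omega,T)$ reads as follows.

\begin{gcc}
Each generalized geodesic $(0,T)\to\M$ of unit speed passes through $\omega$.
\end{gcc}

Here is the main result.

\begin{theorem}[Propagation of analyticity]\label{thm:main}
Let $u$ be a solution of \eqref{eq:nlw} of finite energy on $(0,T)$, bounded on $I\times\M$ for every $I\Subset(0,T)$. Suppose that
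\begin{enumerate}
\item $(\omega,T)$ satisfies the GCC;
\item for each $\chi\in C_c^\infty(\omega)$, the map $t\mapsto\chi u(t)$ is analytic from $(0,T)$ to $L^2(\M)$.
\end{enumerate}
Then $t\mapsto u(t)$ is analytic from $(0,T)$ to $H^m(\M)\cap H^1_0(\M)$ for every integer $m\geq1$.
\end{theorem}

This contains \cite[Theorem 1.1]{LL26}.\footnote{Statements of \cite{LL26} are numbered as in its arXiv version of July 2024.} There, $d\leq3$, $f(0)=0$, the solution is continuous with values in a space $H^{1+\sigma}\subset L^\infty$, the maps $\chi u$ are analytic with values in that space, and the conclusion is the case $m=2$.

The proof is easy to summarize. On a cylinder $Q=I\times\M$ with $I$ long enough, the observability inequality of Bardos, Lebeau and Rauch gives
\begin{align}\label{eq:idea}
\norm{\partial_t^{k+1}u}_{H^m(Q)}\leq C\norm{\partial_t^k f(u)}_{H^m(Q)}+\text{terms observed on }\omega,
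\end{align}
with $C$ independent of $k$. The right side involves one time derivative fewer than the left side, and the cylinder is the same on both sides. For large $m$ the space $H^m(Q)$ is an algebra, so \eqref{eq:idea} can be treated exactly like the differential equation $y'=f(y)$.

The same linear estimate supplies the regularity needed for unique continuation.

\begin{theorem}[Unique continuation]\label{thm:uc}
Suppose that $(\omega,T)$ satisfies the GCC. Let $u$ be a solution of \eqref{eq:nlw} of finite energy on $[0,T]$, with $\partial_tu=0$ on $(0,T)\times\omega$. Assume one of the following:
\begin{enumerate}
\item[(a)] $u$ is bounded;
\item[(b)] $d\leq3$ and $|f'(s)|\leq C(1+|s|)^{p-1}$ for some $p\geq1$; if $d=3$, also $p<5$ and $u\in L^4((0,T),L^{12}(\M))$.
\end{enumerate}
Then $u$ does not depend on $t$. It vanishes identically if $\partial\M\neq\emptyset$ and $sf(s)\geq0$ for all $s$, or if $sf(s)>0$ for all $s\neq0$.
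\end{theorem}

Case (b) gives \cite[Theorem 1.3]{LL26}, since $L^4L^{12}$ is one of the Strichartz norms that are finite for the solutions considered there.

\subsubsection*{Literature overview}
Hale and Raugel \cite{HR03} proved analyticity in time on compact attractors by a Galerkin method, in which the high frequencies are expressed in terms of the low ones. Joly and Laurent \cite{JL13} combined this with the uniqueness theorems of Tataru, Robbiano--Zuily and H\"ormander \cite{Tat95,RZ98,Hor97} to obtain unique continuation in large time.

The finite time results are due to Laurent and Loyola \cite{LL26}, as is the idea of deriving analyticity from linear observability. They cut off the solution so that its observation vanishes, and they use observability in two fractional Sobolev spaces and a commutator estimate to make its high frequencies small. They then reconstruct the high frequencies by a holomorphic fixed point, and solve a differential equation for the time translates of the low frequencies. The survey \cite{LL25} and the extension to Schr\"odinger equations \cite{Loy25} follow the same scheme, and we know of no other proof. None of these steps occurs in our proof of Theorem \ref{thm:main}, which shares with theirs the linear observability inequality and a compactness remark on the GCC.

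The tools we use instead are classical. Dehman, Lebeau and Zuazua \cite{DLZ03} propagated Sobolev regularity under the GCC by a bootstrap. It is remarked in \cite{LL26} that an analytic version of such arguments was not apparent, and \eqref{eq:idea} provides one. Differentiation in time is a standard way to raise the regularity in an observability inequality \cite{EZ10,Per23,LL26}, and to prove smoothness on attractors \cite{GT87}. Estimating successive derivatives against a majorant series goes back to Cauchy. For nonlinear elliptic equations, see Friedman \cite{Fri58}, Kato \cite{Kat96} and Blatt \cite{Bla20}. Our situation is simpler than theirs, because the domain does not shrink from one derivative to the next.

\subsection{An abstract result}
In \cite{LL26}, the results on waves and plates are deduced from a theorem on evolution equations in Hilbert spaces. We do not need it for Theorem \ref{thm:main}, but it too has a short proof. Let $X$ and $Y$ be real Hilbert spaces and let $T>0$.

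\begin{assum}\label{as:A}
The operator $A$ generates a strongly continuous semigroup on $X$.
\end{assum}

\begin{assum}\label{as:C}
The operator $\bC\in\mathcal L(X,Y)$ satisfies, for some $c>0$ and all $x\in X$,
\[
c\norm{x}_X^2\leq\int_0^T\norm{\bC e^{tA}x}_Y^2\,dt.
\]
\end{assum}

\begin{assum}\label{as:G}
The map $G$ is analytic from an open set $\Omega\subset\R\times X$ to $X$, and its partial differential $D_UG(t,U)\in\mathcal L(X)$ is compact at every point of $\Omega$.
\end{assum}

\begin{theorem}\label{thm:abs}
Under Assumptions \ref{as:A}, \ref{as:C} and \ref{as:G}, let $T^*>T$ and let $U\in C^0((0,T^*),X)$, with graph in $\Omega$, be a mild solution of
\[
\partial_tU=AU+G(t,U)
\]
on each compact subinterval. If $\bC U:(0,T^*)\to Y$ is analytic, then so is $U:(0,T^*)\to X$.
\end{theorem}

To recover \cite[Theorem 1.7]{LL26}, take for both $X$ and $Y$ the space called $X^\sigma$ there, and set
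\[
G(t,U)=F(U+H_1(t))+H_2(t),\qquad \bC U=0.
\]
It is understood, as in the proof given there, that $U+H_1$ stays inside the ball where $F$ is holomorphic. The differential of $G$ is compact because $F$ takes its values in a space $X^{\sigma+\veps}$ compactly embedded in $X^\sigma$. Skew-adjointness, observability in $X^{\sigma+\veps}$ and the commutator assumption of \cite{LL26} are not used. The further consequences drawn in \cite{LL26} (analyticity in space, nonlinear observability, exterior domains, plates) are not revisited here.

\subsection{Outline of the article}
Section \ref{s:abs} proves Theorem \ref{thm:abs}. Section \ref{s:wave} is independent of it: Theorem \ref{thm:main} is proved in Sections \ref{s:prelim} and \ref{s:prop}, and Theorem \ref{thm:uc} in Section \ref{s:uc}. The Appendix recalls standard facts on analytic maps and on the GCC.

\section{Analytic reconstruction in the abstract setting}\label{s:abs}

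We keep from \cite{LL26} the linear reconstruction formula and the idea of a differential equation for time translates, which is also close to Angenent's parameter trick \cite{Ang90}. The simplification is to work near the given solution, where the implicit function theorem applies without any smallness or extra regularity. Set $\X=C^0([0,T],X)$. Operators on $X$ act on $\X$ pointwise in time.

\subsection{Linear reconstruction}

\begin{lemma}\label{lem:rec}
There are bounded linear maps $S:C^0([0,T],Y)\to\X$ and $R:\X\to\X$ such that, for $H\in\X$, each mild solution $W\in\X$ of $\partial_tW=AW+H$ satisfies $W=S\bC W+RH$.
\end{lemma}

\begin{proof}
Define $O:X\to L^2((0,T),Y)$ by $Ox=\bC e^{\cdot A}x$. By Assumption \ref{as:C}, $L=(O^*O)^{-1}O^*$ is a bounded left inverse of $O$. Let $\mathcal IH(t)=\int_0^te^{(t-\tau)A}H(\tau)\,d\tau$. From $W=e^{\cdot A}W(0)+\mathcal IH$ we get $W(0)=L(\bC W-\bC\mathcal IH)$. Take $S=e^{\cdot A}L$ and $R=\mathcal I-S\bC\mathcal I$.
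\end{proof}

\subsection{Analyticity in time of the observed solution}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Fix $s_0\in(0,T^*-T)$. For $s$ near $s_0$, let $U_s=U(s+\cdot)\in\X$, which depends continuously on $s$. Put $\G(s,W)(t)=G(s+t,W(t))$. By Lemma \ref{lem:comp}, $\G$ is analytic near $(s_0,U_{s_0})$ and $y(s)=S\bC U_s$ is analytic near $s_0$, both with values in $\X$.

\emph{Step 1. Choice of a smoothing operator.} The operators $K(t)=D_UG(s_0+t,U(s_0+t))$, $t\in[0,T]$, are compact and depend continuously on $t$ in norm. Hence the set $\{K(t)^*x:t\in[0,T],\ \norm{x}\leq1\}$ is relatively compact. Since $A^*$ also generates a strongly continuous semigroup, $\lambda(\lambda-A^*)^{-1}\to\Id$ as $\lambda\to+\infty$, uniformly on this set. Taking adjoints, we can fix $J=\lambda(\lambda-A)^{-1}$ so that
\begin{align}\label{eq:small}
\norm{R}\sup_{t\in[0,T]}\norm{K(t)(\Id-J)}<1.
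\end{align}

\emph{Step 2. Reconstruction of $U_s$ from $V_s=JU_s$.} By Lemma \ref{lem:rec}, $(s,V_s,U_s)$ is a zero of the analytic map
\[
\Theta(s,V,W)=W-y(s)-R\,\G\big(s,V+(\Id-J)W\big).
\]
At $(s_0,V_{s_0},U_{s_0})$ we have $D_W\Theta=\Id-RK(\cdot)(\Id-J)$, which is invertible by \eqref{eq:small}. The implicit function theorem gives an analytic map $\Psi$ such that $U_s=\Psi(s,V_s)$ for $s$ near $s_0$.

\emph{Step 3. The differential equation.} Since $AJ$ is bounded and $J$ commutes with the semigroup, Duhamel's formula shows that $JU$ is $C^1$, with $\partial_tJU=AJU+JG(t,U)$. Therefore $s\mapsto V_s\in\X$ is $C^1$ and
\[
\frac{d}{ds}V_s=AJ\,\Psi(s,V_s)+J\,\G\big(s,\Psi(s,V_s)\big).
\]
The right side is analytic in $(s,V_s)$. By Theorem \ref{thm:classical}, $V_s$ is analytic near $s_0$, and hence so is $U_s$. Evaluating at $t\in[0,T]$, we see that $U$ is analytic near each point of $[s_0,s_0+T]$. These intervals cover $(0,T^*)$.
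\end{proof}

\section{The wave equation}\label{s:wave}

We first derive a linear estimate that gains one derivative. We then use it twice, to show that $u$ is smooth and to bound its time derivatives.

\subsection{Notation and preliminaries}\label{s:prelim}
By Lemma \ref{lem:gcc}, we can fix an open set $\omega_0\Subset\omega$ and a time $T_0<T$ such that $(\omega_0,T_0)$ satisfies the GCC. An open interval $I\Subset(0,T)$ is called \emph{admissible} if its length exceeds $T_0$. Admissible intervals exhaust $(0,T)$. We write $Q_I=I\times\M$.

The geometry enters through the classical observability inequality.

\begin{theorem}[Bardos--Lebeau--Rauch \cite{BLR88,BLR92}; Rauch--Taylor \cite{RT74} if $\partial\M=\emptyset$]\label{thm:blr}
If $(\omega_0,T_0)$ satisfies the GCC, there is $C>0$ such that all solutions of $\Box v=0$ of finite energy on $[0,T_0]$ satisfy
\[
\norm{\nabla_{t,x}v(0)}_{L^2(\M)}\leq C\norm{\partial_tv}_{L^2((0,T_0)\times\omega_0)}.
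\]
\end{theorem}

We also use two textbook facts, see \cite[Chapters 5 and 13]{Tay11}. All Sobolev exponents are integers.
\begin{enumerate}
\item[(E)] If $\ell\geq2$, $w\in H^1_0(\M)$ and $\Delta_gw\in H^{\ell-2}(\M)$, then $w\in H^\ell(\M)$ and
\[
\norm{w}_{H^\ell}\leq C_\ell\big(\norm{\Delta_gw}_{H^{\ell-2}}+\norm{w}_{L^2}\big).
\]
\item[(M)] If $w\in H^m(Q_I)\cap L^\infty(Q_I)$, then $f(w)\in H^m(Q_I)$. If $m>(d+1)/2$, then $H^m(Q_I)$ is an algebra under pointwise multiplication.
\end{enumerate}
Fact (M) reduces to its Euclidean version by local charts and extension across the faces of $Q_I$. It involves no boundary condition.

\subsubsection{Observability with a source term}
Let $I$ be admissible and let $w$ have finite energy on $\overline I$, with $\Box w\in L^1(I,L^2)$. Write $w=w_1+w_2$, where $\Box w_1=0$ and $w_2$ has zero Cauchy data at the left end of $I$. The energy inequality gives $\sup_I\norm{\nabla_{t,x}w_2}_{L^2}\leq\norm{\Box w}_{L^1(I,L^2)}$. The energy of $w_1$ is constant, and Theorem \ref{thm:blr} bounds it in terms of $\partial_tw_1=\partial_tw-\partial_tw_2$ on $I\times\omega_0$. Thus
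\begin{align}\label{eq:energy}
\sup_{t\in I}\norm{\nabla_{t,x}w(t)}_{L^2}\leq C\big(\norm{\Box w}_{L^1(I,L^2)}+\norm{\partial_tw}_{L^2(I\times\omega_0)}\big).
\end{align}
Since $Q_I$ is connected, Poincar\'e's inequality bounds $\norm{w}_{L^2(Q_I)}$ by a multiple of $\norm{\nabla_{t,x}w}_{L^2(Q_I)}+\norm{w}_{L^2(I\times\omega_0)}$. Consequently,
\begin{align}\label{eq:H1}
\norm{w}_{H^1(Q_I)}\leq C\big(\norm{\Box w}_{L^2(Q_I)}+\norm{w}_{H^1(I,L^2(\omega_0))}\big).
\end{align}

\subsubsection{Gain of one derivative}

\begin{proposition}\label{prop:gain}
Let $m\geq1$ and let $v$ have finite energy on $(0,T)$. Suppose that $\Box v\in H^m(Q_I)$ for all admissible $I$, and that $t\mapsto v(t)|_{\omega_0}$ is smooth from $(0,T)$ to $L^2(\omega_0)$. Then, for each admissible $I$, we have $v\in H^{m+1}(Q_I)$ and
\begin{align}\label{eq:gain}
\norm{v}_{H^{m+1}(Q_I)}\leq C\big(\norm{\Box v}_{H^m(Q_I)}+\norm{v}_{H^{m+1}(I,L^2(\omega_0))}\big),
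\end{align}
where $C$ does not depend on $v$.
\end{proposition}

\begin{proof}
Let $N$ be the sum in parentheses. We show by induction on $\ell$ that
\begin{align}\label{eq:mixed}
\norm{\partial_t^jv}_{L^2(I,H^\ell(\M))}\leq CN\qquad\text{whenever }j+\ell\leq m+1.
\end{align}
Let $\rho_\veps$ be a compactly supported mollifier in time. For $j\leq m$ and small $\veps$, the function $w=\partial_t^j(\rho_\veps*v)$ has finite energy on $\overline I$, and $\Box w=\rho_\veps*\partial_t^j\Box v$. The right side of \eqref{eq:H1} for this $w$ converges, as $\veps\to0$, to a limit at most $CN$. By weak compactness, $\partial_t^jv$ belongs to $H^1(Q_I)\cap L^2(I,H^1_0)$, with norm at most $CN$. This gives \eqref{eq:mixed} for $\ell=0$ and $\ell=1$.

For $\ell\geq2$ and $j+\ell\leq m+1$, write
\[
\Delta_g\partial_t^jv=\partial_t^{j+2}v-\partial_t^j\Box v.
\]
By the case $\ell-2$, the right side has norm at most $CN$ in $L^2(I,H^{\ell-2})$. Apply (E) at almost every time and integrate.
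\end{proof}

\subsection{Propagation of analyticity}\label{s:prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choosing $\chi=1$ on $\omega_0$, we see that $t\mapsto u(t)|_{\omega_0}\in L^2(\omega_0)$ is analytic on $(0,T)$.

\emph{Step 1. Smoothness.} We know that $u\in H^1(Q_I)$ for all admissible $I$. If $u\in H^m(Q_I)$ for all such $I$, then the same holds for $\Box u=-f(u)$ by (M), and Proposition \ref{prop:gain} gives $u\in H^{m+1}(Q_I)$. Hence $u$ is smooth on $(0,T)\times\M$, up to the boundary, where it vanishes. In particular, every $\partial_t^ku$ has finite energy on $(0,T)$.

\emph{Step 2. A recursive inequality.} Fix an admissible $I$ and an integer $m>(d+1)/2$. Let $\norm{\cdot}$ be a multiple of the norm of $H^m(Q_I)$ such that $\norm{vw}\leq\norm{v}\norm{w}$. Proposition \ref{prop:gain}, applied to $v=\partial_t^ku$, gives a constant $C_0$ such that
\begin{align}\label{eq:rec}
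\norm{\partial_t^{k+1}u}\leq C_0\norm{\partial_t^kf(u)}+C_0\norm{\partial_t^ku}_{H^{m+1}(I,L^2(\omega_0))}\qquad\text{for all }k\geq0.
\end{align}
There is $M\geq1$ such that, for all $k\geq0$,
\begin{align}\label{eq:data}
C_0\norm{f^{(k)}(u)}\leq M^{k+1}k!,\qquad C_0\norm{\partial_t^ku}_{H^{m+1}(I,L^2(\omega_0))}\leq M^{k+1}k!.
\end{align}
Indeed, since $u$ is smooth, the chain rule bounds $\norm{f^{(k)}(u)}$ by $C\max_{i\leq m}\sup_{u(\overline{Q_I})}|f^{(k+i)}|$, with $C$ independent of $k$. Both bounds then follow from Cauchy's estimates, for $f$ on the compact set $u(\overline{Q_I})$ and for $u|_{\omega_0}$ on $\overline I$, together with $(k+i)!\leq2^{k+i}\,i!\,k!$.

Fa\`a di Bruno's formula reads
\[
\frac{\partial_t^kf(u)}{k!}=\sum_{j=0}^k\frac{f^{(j)}(u)}{j!}\sum_{k_1+\dots+k_j=k}\frac{\partial_t^{k_1}u}{k_1!}\cdots\frac{\partial_t^{k_j}u}{k_j!}.
\]
Here all $k_i\geq1$, and for $j=0$ the inner sum is $1$ if $k=0$ and $0$ otherwise. Set $a_k=\norm{\partial_t^ku}/k!$. Dividing \eqref{eq:rec} by $k!$ and using \eqref{eq:data}, we obtain
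\begin{align}\label{eq:ak}
a_{k+1}\leq(k+1)a_{k+1}\leq M^{k+1}+\sum_{j=0}^kM^{j+1}\sum_{k_1+\dots+k_j=k}a_{k_1}\cdots a_{k_j}.
\end{align}

\emph{Step 3. The majorant.} Let $r=1/(8M^2)$ and $S_n=\sum_{k=1}^na_kr^k$. We claim that $S_n\leq1/(2M)$ for all $n$. This holds for $S_0=0$. If it holds for $S_n$, multiply \eqref{eq:ak} by $r^{k+1}$ and sum over $0\leq k\leq n$ to get
\[
S_{n+1}\leq Mr\Big(\sum_{k\geq0}(Mr)^k+\sum_{j\geq0}(MS_n)^j\Big)\leq4Mr=\frac1{2M}.
\]
This proves the claim, and so $a_k\leq r^{-k}$ for $k\geq1$. Since $H^m(Q_I)\subset H^1(I,H^{m-1})\subset C^0(\overline I,H^{m-1})$, we conclude that
\[
\sup_{t\in I}\norm{\partial_t^ku(t)}_{H^{m-1}(\M)}\leq Cr^{-k}k!\qquad\text{for all }k\geq1.
\]
Thus $u$ is analytic from $I$ to $H^{m-1}(\M)\cap H^1_0(\M)$. As $I$ is any admissible interval and $m$ is arbitrarily large, the theorem follows.
\end{proof}

\subsection{Unique continuation and equilibrium points}\label{s:uc}

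\subsubsection{Propagation of regularity}

\begin{lemma}\label{lem:bounded}
In case (b) of Theorem \ref{thm:uc}, $u$ is bounded on $Q_I$ for every admissible $I$.
\end{lemma}

\begin{proof}
Let $d=3$. We may assume $3<p<5$, and we set $q=12/(7-p)<6$. For small $\tau>0$, the difference quotient $w=(u(\cdot+\tau)-u)/\tau$ vanishes on $I\times\omega$, is bounded in $L^\infty(I,L^2)$ uniformly in $\tau$, and satisfies
\[
|\Box w|\leq C\big(1+|u|+|u(\cdot+\tau)|\big)^{p-1}|w|.
\]
We have $\frac12=\frac{p-1}{12}+\frac1q$, $p-1<4$ and $u\in L^4L^{12}$. So \eqref{eq:energy} and H\"older's inequality give, uniformly in $\tau$,
\[
\sup_I\norm{\nabla_{t,x}w}_{L^2}\leq C\sup_I\norm{w}_{L^q}\leq\tfrac12\sup_I\norm{\nabla_xw}_{L^2}+C'\sup_I\norm{w}_{L^2},
\]
the last step by compactness of $H^1\subset L^q$. Absorbing the gradient and letting $\tau\to0$, we find $\partial_t^2u\in L^\infty(I,L^2)$.

For almost every $t$ we have $u(t)\in L^{12}\subset L^{2p}$, so $\Delta_gu=\partial_t^2u+f(u)$ lies in $L^2$ and $u(t)\in H^2$. By (E), the bound on $u$ in $H^1\subset L^6$, and Agmon's inequality $\norm{u}_{L^\infty}^2\leq C\norm{u}_{H^1}\norm{u}_{H^2}$,
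\[
\norm{u(t)}_{H^2}\leq C\big(1+\norm{u(t)}_{L^6}^3\norm{u(t)}_{L^\infty}^{p-3}\big)\leq C\big(1+\norm{u(t)}_{H^2}^{(p-3)/2}\big).
\]
As $(p-3)/2<1$, we get $u\in L^\infty(I,H^2)\subset L^\infty(Q_I)$.

If $d\leq2$, then $u$ is bounded in time with values in every Lebesgue space of finite exponent. The first part of the proof applies with $q=4$, and (E) concludes at once because $f(u)\in L^\infty(I,L^2)$.
\end{proof}

\subsubsection{Unique continuation for semilinear waves}
The last step is the one of \cite{JL13,LL26}. It uses the linear theorem of \cite{Tat95,RZ98,Hor97}, in the global form given by \cite[Theorem 6.1]{LLe19}.

\begin{theorem}[Tataru--Robbiano--Zuily--H\"ormander]\label{thm:trzh}
Let $I$ be a bounded interval of length greater than $2\sup_{x\in\M}\mathrm{dist}(x,\omega)$, and let $V$ be analytic from a neighborhood of $\overline I$ to $C^0(\M)$. If $z$ has finite energy on $\overline I$, solves $\Box z+Vz=0$ and vanishes on $I\times\omega$, then $z=0$ on $I\times\M$.
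\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
For $\chi\in C_c^\infty(\omega)$, the function $\chi u$ is constant in time. Thus Theorem \ref{thm:main} applies, thanks to Lemma \ref{lem:bounded} in case (b). By Lemma \ref{lem:comp}, $V=f'(u)$ is analytic from $(0,T)$ to $C^0(\M)$.

A generalized geodesic that is at $x$ at time $T_0/2$ meets $\omega_0$ during $(0,T_0)$, so $2\,\mathrm{dist}(x,\omega)\leq T_0$ for all $x\in\M$. Theorem \ref{thm:trzh} therefore applies to $z=\partial_tu$ on each admissible interval, and $\partial_tu=0$. Finally, multiplying $-\Delta_gu+f(u)=0$ by $u$ gives $\int_\M\big(|\nabla u|^2+uf(u)\big)=0$, which forces $u=0$ under either sign condition.
\end{proof}

\appendix
\section{Two standard tools}

\subsection{Analytic maps in Banach spaces}
This subsection is used for Theorems \ref{thm:uc} and \ref{thm:abs} only. Let $E$ and $F$ be real Banach spaces. A map $\Phi$ from an open set $\Omega\subset E$ to $F$ is \emph{analytic} if it is locally the sum of a normally convergent power series. Equivalently, it is smooth and each point has a neighborhood on which $\norm{D^k\Phi}\leq M^{k+1}k!$ for some $M$ and all $k$. See \cite[Chapter 4]{BT03}.

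\begin{lemma}\label{lem:comp}
Let $\Phi:\Omega\to F$ be analytic and let $Z$ be a compact metric space. Then $w\mapsto\Phi\circ w$ is analytic from the open set $C^0(Z,\Omega)\subset C^0(Z,E)$ to $C^0(Z,F)$. Its differential at $w$ is $h\mapsto D\Phi(w(\cdot))h(\cdot)$.
\end{lemma}

\begin{proof}
By compactness, $\norm{D^k\Phi}\leq M^{k+1}k!$ on a $\delta$-neighborhood of $w(Z)$, for some $M,\delta>0$. For $\norm{h}_\infty<\min(\delta,1/M)$, Taylor's formula gives $\Phi\circ(w+h)=\sum_k\frac1{k!}D^k\Phi(w(\cdot))h(\cdot)^k$, uniformly on $Z$. The $k$th term comes from a $k$-linear map of norm at most $M^{k+1}$.
\end{proof}

The following statements are the implicit function theorem and Cauchy's existence theorem \cite[(10.2.1), (10.4.5)]{Die69}, applied to holomorphic extensions.

\begin{theorem}\label{thm:classical}
The following hold in Banach spaces.
\begin{enumerate}
\item Let $\Theta$ be analytic near $(y_0,w_0)$, with $\Theta(y_0,w_0)=0$ and $D_w\Theta(y_0,w_0)$ invertible. Then the zeros of $\Theta$ near $(y_0,w_0)$ form the graph $w=\Psi(y)$ of an analytic map.
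\item If $\Phi$ is analytic, each $C^1$ solution of $y'(s)=\Phi(s,y(s))$ is analytic.
\end{enumerate}
\end{theorem}

\subsection{Stability of the geometric control condition}
The generalized geodesic flow $\phi_t$ is continuous on a compact space $B$, the compressed cosphere bundle, and the projection $\pi:B\to\M$ is continuous \cite{MS78}. The following well-known consequence is also used in \cite{LL26}.

\begin{lemma}\label{lem:gcc}
If $(\omega,T)$ satisfies the GCC, then so does $(\omega_0,T_0)$ for some open set $\omega_0\Subset\omega$ and some $T_0<T$.
\end{lemma}

\begin{proof}
Exhaust $\omega$ by an increasing sequence of open sets $\omega_n\Subset\omega$. The sets
\[
B_n=\{\rho\in B:\ \pi\phi_t(\rho)\in\omega_n\text{ for some }0<t<T-1/n\}
\]
are open and increasing, and they cover $B$ by the GCC. By compactness, $B_n=B$ for some $n$.
\end{proof}

\end{document}
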